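\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Absence of Temporal Order in Dirty Driven Media in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a rapidly sliding charge density wave with quenched random
forces, thermal noise and the Kardar--Parisi--Zhang nonlinearity.  For a
discrete-time form of the phase equation, we prove that in three
dimensions the autocorrelation of the order parameter decays to zero,
however weak these three perturbations are.  The temporally periodic
``moving solid'' of the linear theory is therefore absent, even without
phase slips.  In four or more dimensions it is shown to exist.
Consequences for narrow band noise are discussed.
\end{abstract}

\maketitle

A periodic medium pulled through a disordered host can act as a
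macroscopic clock.  In a sliding charge density wave (CDW), the density at
a fixed point oscillates at the washboard frequency, and the oscillation
appears in the current as narrow band noise (NBN)~\cite{CDW}.  Balents and
Fisher predicted that in three dimensions this clock keeps perfect time at
strong drive~\cite{BF}.  In their ``moving solid'' the impurities reduce
translational order to a power law.  The distortion is static, however, and
long-range order (LRO) in time survives weak thermal noise.  The NBN
spectrum then contains a delta function.

The prediction starts from a linear equation for the phase, and leaves out
a Kardar--Parisi--Zhang (KPZ) term~\cite{KPZ} which the drive allows.  In a
clean three-dimensional system the omission is harmless, because the KPZ
equation has a smooth, periodic phase at weak noise~\cite{clean,IS}.  Chen
{\it et al.}\ restored the term in the dirty system and mapped the problem
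onto a tilted flux line, but worked in dimensions $d=1,2$ and mostly without
noise~\cite{CBFM}.  Balents, Marchetti and Radzihovsky argued that temporal
order is generally more robust than translational order, and left the role
of the nonlinearity in $d=3$ open~\cite{BMR}.  Rigorous work on the related
polymer problems shows that weak disorder is relevant with two transverse
dimensions~\cite{Lacoin,Zyg}, but this concerns static distortions, which
need not disturb a clock.  Does the moving solid survive when impurities,
noise and nonlinearity act together?  If not, in what dimension does it
first appear?

In this letter we answer both questions for a regularized phase equation,
without any expansion or closure.  In $d=3$ there is no temporal LRO at any
nonzero values of the three couplings, and the NBN has no delta function.
All three are needed: order survives in the linear theory and in the clean
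one, and without noise there is no thermal dephasing.  For $d\ge4$ the
moving solid exists at weak disorder and noise, with LRO in both space and
time.

We write the order parameter as $\psi=e^{i\phi}$.  At long wavelengths the
phase obeys~\cite{BF,CBFM}
\begin{equation}
\partial_t\phi=\omega_0+v\partial_x\phi
+D[\nabla^2\phi+\lambda(\nabla\phi)^2]+F({\bf r})+\eta({\bf r},t),
\label{cont}
\end{equation}
with a quenched force $F$ and a thermal noise $\eta$.  The spin-wave theory
of Ref.~\cite{BF} is the case $\lambda=0$.  A cutoff is required, and we
choose one that preserves the Cole--Hopf linearization.  Let
${\bf r}=(x,y)$, where the integer $x$ labels layers and increases upstream,
and $y\in\mathbb{R}^{d-1}$.  Time advances in unit steps:
\begin{align}
\phi({\bf r},t+1)={}&\frac1\lambda\ln\sum_{j=1}^{j_*}p_j\int\! dy'\,
P_j(y')\,e^{\lambda\phi(x+j,\,y+y',\,t)}\nonumber\\
&+\omega_0+F({\bf r})+\eta({\bf r},t).
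\label{map}
\end{align}
Here $p_1,\dots,p_{j_*}$ are any probabilities, and $P_j$ is the centered
Gaussian density with variance $j$ in each direction.  A gradient expansion
gives Eq.~(\ref{cont}), up to a rescaling of $y$, with $v$ the mean and
$2D$ the variance of $j$.  The condition $j\ge1$ says that the pattern moves
by at least one layer per step.  It places us in the strongly driven regime,
beyond the trapping transition of Ref.~\cite{CBFM}.  The forces are
Gaussian and short ranged,
\begin{equation}
F=\sqrt g\,(u*\xi_x)(y),\qquad \eta=\sqrt T\,(u*\zeta_{x,t})(y),
\end{equation}
where the $\xi_x$ and $\zeta_{x,t}$ are independent white noises in $y$.
The function $u\ge0$ is smooth, even and compactly supported, with
$\int u^2=1$.  We start from $\phi=0$ at time zero, and take $\lambda>0$,
since its sign can be absorbed in $\phi$.

Temporal order is measured by
\begin{equation}
C(t)=\langle\psi^*({\bf r}',t_w)\,\psi({\bf r},t_w+t)\rangle ,
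\end{equation}
where brackets denote the thermal average in a fixed sample and $t_w$ is a
waiting time.  An overbar will denote the disorder average, and $\E$ the
average over everything.  Our main result is that {\it for $d=3$ and all
$\lambda,g,T>0$,}
\begin{equation}
\overline{|C(t)|}\lesssim(\ln\ln t)^{-1/44}\qquad(t\ge16),
\label{main}
\end{equation}
{\it uniformly in ${\bf r}$, ${\bf r}'$ and $t_w$.}  Throughout, $\lesssim$
means $\le$ up to a factor depending only on $\lambda,g,T,u$ and the $p_j$.
The modulus is taken before the disorder average, so the decay is not due
to differences between samples.  By contrast, {\it for $d\ge4$ and small
$\lambda^2(g+T)$,}
\begin{equation}
\E\,|\psi({\bf r},t)e^{-i\Omega t}-1|^2\le c_0(1+\lambda^2)(g+T)
\label{order}
\end{equation}
{\it for all ${\bf r}$ and $t$,} where $\Omega=\omega_0+\lambda(g+T)/2$ and
$c_0$ depends only on $u$ and the $p_j$.  When the right side is small,
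this implies LRO in space and time.

Both results use a directed line.  Set ${\bf r}=0$ and $t_1=t_w+t$.
Iterating Eq.~(\ref{map}) gives $\phi(0,t_1)=\omega_0t_1+h/\lambda$, with
\begin{align}
h&=\ln Z,\qquad Z={\rm E}_0\,e^{H},\nonumber\\
H&=\sum_{s=0}^{t_1-1}
\big[u*(\beta\xi_{x_s}+\sigma\zeta_{x_s,s})\big](y_{x_s}).
\label{polymer}
\end{align}
Here $\beta=\lambda\sqrt g$, $\sigma=\lambda\sqrt T$, and we have relabeled
the noise at time $t_1-1-s$ by the step $s$.  Under ${\rm E}_0$ the path
starts at the origin, $x_s$ makes independent jumps with law $p_j$, and
$y_k$ is an independent standard Gaussian walk indexed by {\it all} layers
$k\ge0$.  We write $\mu[\cdot]={\rm E}_0[\,\cdot\,e^H]/Z$ for the average
along the line.  The function $h$ is convex in the white noises.  A path
visits each layer at most once, so the gradient of $h$ with respect to the
noises in any $m$ layers has squared norm at most $(\beta^2+\sigma^2)m$.  In
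particular $h$ has all exponential moments, which justifies the
differentiations below.

The mechanism is easy to describe.  In $d=3$ the impurities form a $2+1$
dimensional landscape for the line, with $x$ as its time, and should
confine it to a narrow channel.  Two copies of the line then meet after $s$
steps with probability $s^{-1/2}$, instead of $s^{-3/2}$.  To first order in
$T$ the thermal variance of the phase is the sum of these probabilities, and
it diverges.  This picture is only heuristic, since the noise can itself
dislodge the line from its channel.  The proof does not use it.

We first dispose of $d\ge4$, where the standard second moment
method~\cite{IS} applies.  Let $\alpha=\beta^2+\sigma^2$.  Then
$\hat Z=Ze^{-\alpha t_1/2}$ has mean one, and
\begin{equation}
\E\hat Z^2\le{\rm E}_0^{\otimes2}\exp\Big[\alpha\sum_{k\ge0}U(y_k-y_k')\Big],
\end{equation}
where $U=u*u\le1$.  The mean of the sum is bounded, for any initial
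separation, by a constant $\Gamma$, because $\sum_kk^{-(d-1)/2}$ converges.
Use $e^{\alpha U}\le1+(e^\alpha-1)U$, expand the product, and apply the
Markov property.  This gives
$\E\hat Z^2\le[1-(e^\alpha-1)\Gamma]^{-1}$ for small $\alpha$.  Since
$|\hat Z^{i/\lambda}-1|\le(4+2/\lambda)|\hat Z-1|$, Eq.~(\ref{order})
follows.  The same proof covers $d=3$ with $g=0$, provided $j$ is not
deterministic.  The two paths must then meet at the same step, and
$\sum_ss^{-3/2}$ converges.

Now let $d=3$.  We compare two statements about a thick slab of layers.  The
first is that the thermal average of $\psi$ hardly depends on the impurities
in a typical slab.  The second is that averaging over a typical slab
destroys $\psi$.  Both can hold only if the thermal average is small.

Let $A$ be the average of $\psi(0,t_1)$ over the $\zeta_{k,s}$ with
$s\le k<t$, all else being fixed.  These noises act after $t_w$, so
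$\overline{|C(t)|}\le\E|A|$.  A path can reach layer $k\ge1$ only at the
steps $s=1,\dots,k$, and it feels $\xi_k$ and $\zeta_{k,s}$ in the same way.
Hence
$\nabla_{\xi_k}\psi=(\beta/\sigma)\sum_{s=1}^k\nabla_{\zeta_{k,s}}\psi$.
The averages of the $\nabla_{\zeta_{k,s}}\psi$ are the coefficients of the
part of $\psi$ linear in the noise.  By Bessel's inequality, used here as in
Ref.~\cite{NP}, their squared norms sum to at most $|\psi|^2=1$.  The
Cauchy--Schwarz inequality then gives
\begin{equation}
\sum_{k=1}^{t-1}\frac1k\,\|\nabla_{\xi_k}A\|^2\le\frac gT .
\label{bessel}
\end{equation}
Divide the layers into slabs $S_n=[nL,(n+1)L)$, and let
$N=\lfloor t/L\rfloor-1$.  Write $\E_n$ for the average over all impurities
and noise in $S_n$ alone.  For $1\le n\le N$, the Gaussian Poincar\'e
inequality, ${\rm Var}f\le\E\|\nabla f\|^2$, bounds $\E|A-\E_nA|^2$ by
$e_n^2=\sum_{k\in S_n}\E\|\nabla_{\xi_k}A\|^2$.  Since $\E_nA$ is a further
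average of $\E_n\psi$, we obtain the first statement:
\begin{equation}
\E|A|\le e_n+\E|\E_n\psi|,\qquad
\sum_{n=1}^N\frac{e_n^2}{n+1}\le\frac{Lg}{T}.
\label{first}
\end{equation}

To bound $\E_n\psi$ it is enough to show that $h$ is spread out.  In general
a broad distribution could still be concentrated modulo $2\pi\lambda$, but
convexity forbids this.  (For other uses of convexity in polymer problems,
see Ref.~\cite{convex}.)  Fix everything outside $S_n$, and let $q$ be the
largest probability that $h$ lies in a closed interval of length 2.  Then
\begin{equation}
|\E_n\psi|\le2(1+\lambda)\sqrt q .
\label{vdc}
\end{equation}
Indeed, by Pr\'ekopa's theorem~\cite{Prekopa}, the distribution function
$\Phi$ of a convex function of Gaussian variables is log-concave.  This
extends to white noise by conditioning on finitely many modes and passing to
the limit.  For $q<1$, let $a_0$ be the first point with
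$\Phi(a_0)\ge\sqrt q$.  The mass up to $a_0+2$ is at most $2\sqrt q$.  Beyond
that point the density is the product of the increasing function
$\Phi\le1$ and the decreasing function $(\ln\Phi)'$, and
$(\ln\Phi)'\le\frac12\ln[\Phi(a_0+2)/\Phi(a_0)]\le\sqrt q/2$.  One
integration by parts bounds the integral of $e^{ia/\lambda}$ against this
density by $3\lambda\sqrt q/2$, which proves Eq.~(\ref{vdc}).

Let $a_n$ be an integer maximizing the conditional probability of the window
\begin{equation}
W_n=\{|h-a_n|\le1\}.
\end{equation}
It depends only on variables outside $S_n$.  Two windows with integer
centers cover any interval of length 2, so
$\E|\E_n\psi|\lesssim\Prob(W_n)^{1/2}$.  The second statement is that, for
$L=256^J$ with $J$ a positive integer,
\begin{equation}
\frac1m\sum_{n=1}^m\Prob(W_n)\lesssim J^{-1/22}\qquad(1\le m\le N).
\label{second}
\end{equation}
This completes the argument.  Average Eq.~(\ref{first}) over $n$ with
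weights proportional to $1/(n+1)$.  The weights decrease, so summation by
parts lets us apply Eq.~(\ref{second}), and Cauchy--Schwarz gives
\begin{equation}
\E|A|\lesssim(L/\ln N)^{1/2}+J^{-1/44}.
\end{equation}
Taking the largest $J$ with $L\le\sqrt{\ln t}$ yields Eq.~(\ref{main}).

It remains to derive Eq.~(\ref{second}), for which we may assume $J$ large.
We will show that on $W_n$ the line is diffusive and passes through ordinary
regions of the disorder.  A Gaussian identity will then show that this is
improbable.

Diffusivity follows from statistical tilt symmetry~\cite{tilt}.  Take a
sequence $b_k$ which starts at $b_0=0$ and is eventually constant, and a
transverse unit vector $e$.  Shift the arguments of all the noises in layer
$k$ by $\theta b_ke$.  This leaves their law unchanged.  A change of
variables in the Gaussian walk shows that $h$ becomes
\begin{equation}
h(\theta)=h+\ln\mu[e^{\theta Y}]-\tfrac12\theta^2V,
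\label{shear}
\end{equation}
where $Y=\sum_k(b_{k+1}-b_k)\,e\cdot(y_{k+1}-y_k)$ and
$V=\sum_k(b_{k+1}-b_k)^2$.

Suppose $b_k\ne0$ on at most $m$ of the layers that a path can reach.  Given
the other layers, $h$ and $h(\theta)$ have the same law, so
$\E|h(\theta)-h|\lesssim\sqrt m$ by the Poincar\'e inequality.  Insert this
in $\theta\mu[|Y|]\le\ln\mu[e^{\theta Y}+e^{-\theta Y}]$ and choose
$\theta^2=\sqrt m/V$.  The result is $\E\mu[|Y|]\lesssim V^{1/2}m^{1/4}$.
Now consider the slopes $\vartheta_m=(y_{k+m}-y_k)/m$.  A tent-shaped $b$ of
width $2m$ gives $\E\mu[|\vartheta_m-\vartheta_{2m}|]\lesssim m^{-1/4}$.  A
ramp gives $\E\mu[|\vartheta_m|]\lesssim m^{-1/2}t_1^{1/4}$, which vanishes
as $m\to\infty$.  Summing over doublings of $m$, we recover the familiar
exponent $3/4$~\cite{Mejane}, uniformly in $k$ and $t_1$:
\begin{equation}
\E\mu[\,|y_{k+m}-y_k|\,]\lesssim m^{3/4}.
\label{wander}
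\end{equation}

On the window one can do better.  If $b$ vanishes outside $S_n$, the shift
leaves $a_n$ unchanged.  With $\Theta=1+\tanh$, the quantity
$\E[\Theta(h(\theta)-a_n)\,h'(\theta)]$ is therefore independent of
$\theta$.  Its derivative at $\theta=0$ gives
\begin{equation}
\E\big[\Theta'\mu[Y]^2+\Theta\,(\mu[Y^2]-\mu[Y]^2)\big]=V\,\E\Theta\le2V .
\end{equation}
Both $\Theta$ and $\Theta'$ are positive, and they are bounded below on
$W_n$.  Thus $\E[1_{W_n}\mu[Y^2]]\lesssim V$.  Let the increments of $b$ be
$1-m/L$ on $[k,k+m)\subset S_n$ and $-m/L$ on the rest of the slab.  Then
$V\le m$, and $Y$ is a component of
$y_{k+m}-y_k-(m/L)(y_{(n+1)L}-y_{nL})$.  By Eq.~(\ref{wander}) the last term
has mean size $\lesssim mL^{-1/4}$.  Setting $\ell=\sqrt L=16^J$, we find
\begin{equation}
\E\big[1_{W_n}\mu[\,|y_{k+m}-y_k|\,]\big]\lesssim\sqrt m\qquad(m\le\ell).
\label{diff}
\end{equation}

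Next we build a quadratic function of the impurities that is sensitive to a
diffusive path.  The use of such a function to expose marginal relevance in
two transverse dimensions is due to Lacoin~\cite{Lacoin}, who combined it
with a change of measure to bound fractional moments of $Z$.  Here it will
enter an integration by parts.  Put
\begin{equation}
M=\lfloor J^{1/22}\rfloor,\qquad R=M^4,\qquad\Lambda=R\sqrt J .
\end{equation}
Cut each slab into $\ell$ {\it blocks} of $\ell$ layers.  Cut each block
into {\it boxes} $B$, using a square grid of side $R\sqrt\ell$ in the $y$
plane.  The grid is the same for all blocks, and has a uniformly random
offset, included in $\E$.  For each scale $\nu=J+1,\dots,2J$, cut the boxes
into {\it cells} of $4^\nu$ layers and side $2^\nu$.  Let $\Pi_B^\nu$ be the
orthogonal projection, in $L^2$ of layers and positions, onto functions
that vanish outside $B$ and are constant on these cells.  Define
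\begin{equation}
K_B=\sum_{\nu=J+1}^{2J}4^{\nu-2J}\,\Pi_B^\nu .
\end{equation}
The projections are nested and have rank $R^216^{2J-\nu}$, so
\begin{equation}
\|K_B\|\le\tfrac43,\qquad
\tr K_B^2=R^2\sum_{\nu,\nu'}4^{-|\nu-\nu'|}\le\tfrac53\Lambda^2 .
\label{trace}
\end{equation}

Represent a path by the function $\gamma(k,y)$ equal to $u(y-y_k)$ on visited
layers and zero on the others.  The impurity part of $H$ is then the inner
product $\beta(\gamma,\xi)$.  If $m_\Delta$ is the integral of $\gamma$ over a
region $\Delta$, then
\begin{equation}
q_B\equiv(\gamma,K_B\gamma)=\sum_\nu4^{\nu-2J}
\sum_{{\rm cells}\ \Delta\subset B}\frac{m_\Delta^2}{16^\nu}.
\end{equation}
Each cell has $m_\Delta\lesssim4^\nu$, so $q_B\lesssim Jm_B/\ell$.

For a lower bound, fix a block.  Let $I$ be one of its $4^{2J-\nu}$ groups of
$4^\nu$ layers, with first layer $k_I$, and set
$\rho_I=8^{-\nu}\sum_{k\in I}|y_k-y_{k_I}|$.  At least $4^\nu/(2j_*)$ layers
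of $I$ are visited.  By Markov's inequality, at least $4^\nu/(4j_*)$ of these
have $|y_k-y_{k_I}|\le4j_*\rho_I2^\nu$.  Their mass is shared among
$\lesssim(1+\rho_I)^2$ cells, so the cells in $I$ have
$\sum m_\Delta^2/16^\nu\gtrsim(1+\rho_I)^{-2}$.  Let $\rho$ be the average of
$\rho_I$, first over $I$ and then over $\nu$.  By convexity, the sum over the
boxes of the block satisfies $\sum_Bq_B\gtrsim J/(1+\rho)^2$.  This is where
$d=3$ matters: a diffusive path gives a signal of order $J$, while the
fluctuations in Eq.~(\ref{trace}) are only of order $R\sqrt J$.

Call the box containing the path at the first layer of the block its
{\it home}.  Let $f$ be the fraction of layers $k$ in the block for which the
support of $u(\cdot-y_k)$ is not inside the home.  The random grid cuts a set
of diameter $\delta$ with probability $\lesssim\delta/(R\sqrt\ell)$.
Equation~(\ref{diff}) therefore gives
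\begin{equation}
\E\big[1_{W_n}\mu[\rho+Rf]\big]\lesssim1 .
\label{regular}
\end{equation}
We call a path {\it regular} in the block if $\rho+Rf\le M$.  This property
does not involve $\xi$ or $\zeta$.  For regular paths and large $J$, the
bounds above become
\begin{equation}
\sum_Bq_B\lesssim J,\qquad
\sum_{B\ne{\rm home}}\!\!q_B\lesssim\frac J{M^3},\qquad
q_{\rm home}\gtrsim\frac J{M^2}.
\label{q}
\end{equation}

We must also know that the home is an ordinary box.  Define
\begin{equation}
Q_B=(\xi,K_B\xi)-\tr K_B,\quad
X_B=\frac{|Q_B|}\Lambda+\frac{\|K_B\xi\|^2}{\Lambda^2},
\end{equation}
and call $B$ {\it ordinary} if $X_B\le M$.  For a symmetric matrix $K$ with
$\tr K^2\le1/16$, diagonalization gives
$\E e^{\pm[(\xi,K\xi)-\tr K]}\le e^{2\tr K^2}$.  With Eq.~(\ref{trace}), this
shows that $\E e^{cX_B}\le2$ for a numerical constant $c>0$.  The line seeks
out unusual boxes, but a counting argument limits its success.

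Fix the offset, label the squares by $\mathbb Z^2$, and let
$\pi_0(z)\propto(1+|z|)^{-3}$ be a probability on $\mathbb Z^2$.  Draw a path
from $\mu$ and record three things: (i) which of $W_1,\dots,W_m$ occur;
(ii) for each $n\le m$, the jump of the home square from the first block of
$S_{n-1}$ to that of $S_n$; (iii) its jumps between successive blocks, within
each slab whose window occurs.  Give the record a weight $\pi$, equal to
$2^{-m}$ times $\pi_0$ of each jump.  The weights of all conceivable records
sum to one.  A given record determines the homes in the slabs of item (iii).
There are at most $m\ell$ of these.  They lie in different blocks, so their
$X_B$ are independent, and
\begin{equation}
\E\sum_{\rm records}\pi\,e^{c\sum X_{\rm home}}\le2^{m\ell}.
\end{equation}
Keep only the record that occurs and apply Jensen's inequality.  This gives
$c\,\E\sum X_{\rm home}\le m\ell\ln2+\E\ln(1/\pi)$, where $\E$ now includes
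the draw of the path.  In the last term, each jump between slabs costs
$\lesssim\ln L$ by Eq.~(\ref{wander}), and each jump between blocks costs
$\lesssim1$ by Eq.~(\ref{diff}).  As $\ln L\lesssim\ell$, the total is
$\lesssim m\ell$.  Call a path {\it good} in a block if it is regular and its
home is ordinary.  Together with Eq.~(\ref{regular}) and Markov's inequality,
we have shown that
\begin{equation}
\frac1{m\ell}\sum_{n=1}^m\ \sum_{{\rm blocks\ in}\ S_n}
\E\big[1_{W_n}\,\mu({\rm not\ good})\big]\lesssim\frac1M .
\label{bad}
\end{equation}

We come now to the Gaussian identity.  Fix a block in $S_n$, and freeze
everything except the impurities in that block.  In particular $a_n$ is
frozen.  Let $\tilde h+a_n$ be the logarithm of the contribution of regular
paths to $Z$, and let $\tilde\mu$ be $\mu$ conditioned on regularity.  Let
$w_B$ be the $\tilde\mu$ probability that the home is $B$.  Deleting the
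paths with home $B$ changes $\tilde h$ into $h_B=\tilde h+\ln(1-w_B)$.  Both
are finite, since every home is possible for a regular path.

Choose a smooth function $\Psi$ which vanishes below $-3$.  Its derivative
rises on $[-3,3]$, with $\Psi',\Psi''\ge1$ on $[-2,2]$, and then falls back
to zero over a length $M^3$.  We can arrange that
\begin{equation}
0\le\Psi\lesssim M^3,\quad0\le\Psi'\lesssim1,\quad
-M^{-3}\lesssim\Psi''\lesssim1 .
\end{equation}
Let $\varpi$ be a smooth function with values in $[0,1]$, equal to one on
$[-1,1]$ and zero outside $[-2,2]$.  The cutoff
\begin{equation}
\chi_B=\varpi\Big(\frac{Q_B}{M\Lambda}\Big)\,
\varpi\Big(\frac{\|K_B\xi\|^2}{M\Lambda^2}\Big)
\end{equation}
equals one when $B$ is ordinary.  Write
${\cal L}_B=\tr(K_B\nabla_\xi^2)$, which acts on finitely many Gaussian
modes.  Two integrations by parts give
\begin{equation}
\E\big[\chi_B{\cal L}_B\Psi(\tilde h)\big]
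=\E\big[\chi_B{\cal L}_B\Psi(h_B)\big]
+\E\big[{\cal R}_B\,\delta_B\big],
\label{ibp}
\end{equation}
where $\delta_B=\Psi(\tilde h)-\Psi(h_B)$ and
\begin{equation}
{\cal R}_B=\chi_BQ_B-2(K_B\xi,\nabla\chi_B)+{\cal L}_B\chi_B .
\end{equation}
We sum Eq.~(\ref{ibp}) over the boxes of the block and estimate its three
terms.  The estimates also show that the sums converge absolutely.

For the left side, direct differentiation gives
\begin{equation}
{\cal L}_B\Psi(\tilde h)=\beta^2\big[\Psi'\,(\tilde\mu[q_B]-\bar q_B)
+\Psi''\,\bar q_B\big],
\label{hess}
\end{equation}
with $\bar q_B=(\tilde\mu[\gamma],K_B\tilde\mu[\gamma])$.  Since $K_B\ge0$,
we have $0\le\bar q_B\le\tilde\mu[q_B]$.  The expression in
Eq.~(\ref{hess}) thus lies between
$\beta^2\min(\Psi',\Psi'')\tilde\mu[q_B]$ and
$\beta^2\max(\Psi',\Psi'')\tilde\mu[q_B]$.  By Eq.~(\ref{q}), the left side
sums to at least $c_1{\cal P}J/M^2-c_2J/M^3$, with constants $c_1,c_2>0$ and
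\begin{equation}
{\cal P}=\E\big[1_{|\tilde h|\le2}\ \tilde\mu({\rm home\ is\ ordinary})\big].
\end{equation}

For the first term on the right, the same formula applied to $h_B$ gives
${\cal L}_B\Psi(h_B)\lesssim\tilde\mu[q_B\,|\,{\rm home}\ne B]$.  If
$w_B\le1/2$, this conditional mean is at most
$2\tilde\mu[q_B1_{{\rm home}\ne B}]$.  At most one box has $w_B>1/2$, and
for it we use the pathwise bound in Eq.~(\ref{q}).  The sum over $B$ is
therefore $\lesssim J/M^3$.

For the last term, note that on the support of $\chi_B$ we have
$|Q_B|\le2M\Lambda$ and $\|K_B\xi\|\le\Lambda\sqrt{2M}$.  By
Eq.~(\ref{trace}), the two arguments of $\varpi$ have gradients of norm
$\lesssim M^{-1/2}$ there, and ${\cal L}_B$ of either is
$\lesssim\Lambda$.  Hence $|{\cal R}_B|\lesssim M\Lambda$.  Also
$0\le\delta_B\lesssim M^3w_B$, using the bound on $\Psi'$ when $w_B\le1/2$
and the bound on $\Psi$ otherwise.  As $\sum_Bw_B=1$, the sum is
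$\lesssim M^4\Lambda=M^8\sqrt J$.  Collecting the three estimates, we obtain
\begin{equation}
{\cal P}\lesssim\frac1M+\frac{M^{10}}{\sqrt J}\lesssim\frac1M .
\label{P}
\end{equation}

Finally, suppose that $W_n$ occurs and $\mu({\rm good})\ge1/2$.  Then
$-1-\ln2\le\tilde h\le1$, and the home is ordinary with $\tilde\mu$
probability at least $1/2$.  For every block in $S_n$, therefore,
\begin{equation}
\Prob(W_n)\le2{\cal P}+2\,\E\big[1_{W_n}\,\mu({\rm not\ good})\big].
\end{equation}
Averaging over blocks and using Eqs.~(\ref{bad}) and (\ref{P}) proves
Eq.~(\ref{second}), and with it Eq.~(\ref{main}).

The consequence for NBN is direct.  Equation~(\ref{main}) is uniform in
$t_w$, so it passes to any steady state obtained by letting $t_w\to\infty$,
along a subsequence and with an average over $t_w$ if necessary.  The NBN
correlator is governed by the integral of $C(t)$ over a cross
section~\cite{BF}.  By Wiener's theorem, the squared weights of the delta
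functions in its spectrum add up to the long-time mean of its squared
modulus, and this vanishes.  Thus, in almost every sample and for any finite
cross section, there is no delta function at any frequency.  The harmonics
$e^{in\phi}$ obey the same bound, with $\lambda/|n|$ in place of $\lambda$
in Eq.~(\ref{vdc}).  The proof also applies to equal-time correlations
between points $t$ layers apart, at times later than $t$, since the upstream
phase does not depend on the noise averaged in $A$.  The phase therefore
cannot even lock into a frozen random pattern along the drive.

We do not expect the rate in Eq.~(\ref{main}) to be close to the true one,
and we have not determined the line shape.  Since the disorder is marginal,
one expects the dephasing to set in only beyond a length that is
exponentially large in $1/(\lambda^2g)$.  Very sharp lines in clean or
rapidly driven samples would then be consistent with our result, and the
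linear theory would describe them over a wide range of scales.

The proof is specific to Eq.~(\ref{map}).  It does not include phase slips,
nor KPZ couplings of opposite sign in the two transverse directions.  The
ingredients of the model are nonetheless common ones: a phase that advances
in time, a drift, and a local frequency that varies from place to place.  We
expect the same instability in the longitudinal order of moving vortex
lattices, and in three-dimensional oscillatory media and driven condensates
with a net flow.  In such systems a smooth periodic phase that withstands
weak noise in a perfect sample would be lost at any concentration of
impurities.

\end{document}
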